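\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Exponential elliptic problems in higher dimensions]{A short proof of existence and symmetry breaking for exponential elliptic problems in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boscaggin, Colasuonno, Noris and Sani proved that $-\Delta u+\lambda u=f(x,u)$ has a positive nonradial solution in a bounded or unbounded annulus of $\R^N$, $N\ge3$, for a class of nonlinearities that includes exponential ones. We give an elementary, self-contained proof of this result and of the abstract existence theorem behind it. The solution is found by moving almost optimal mountain pass paths by one explicit step inside a convex cone. Its nonradiality follows from Jensen's inequality on spheres. The proof uses no Orlicz space theory, no nonsmooth critical point theory and no derivative of $f$. It also reaches an endpoint case that was previously excluded.
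\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq:main}
-\Delta u+\lambda u=f(x,u),\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega\subset\R^N$ is a domain, $\lambda\ge0$, and $f$ may grow exponentially in $u$. For $N\ge3$ the energy of such a problem is in general not finite on $H^1_0(\Omega)$.

One remedy for supercritical growth is to work in a cone of monotone functions. It was introduced for radial Neumann problems by Serra and Tilli \cite{ST} and by Bonheure, Noris and Weth \cite{BNW}. For power nonlinearities in annular and exterior domains, cones of functions that are monotone in an angle were used by Boscaggin, Colasuonno, Noris and Weth \cite{BCNW1,BCNW2} and by Cowan and Moameni \cite{CM1,CM2}. The paper \cite{BCNW1} is based on a descent flow in $C^1_0$, and the other three on Szulkin's nonsmooth critical point theory \cite{Sz}.

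Exponential growth was reached by Boscaggin, Colasuonno, Noris and Sani \cite{BCNS}. Their model result is set in the annulus
\begin{equation}\label{eq:A}
A:=\{x\in\R^N:R_0<|x|<R_1\},\qquad 0<R_0<R_1\le\infty,\quad N\ge3,
\end{equation}
and involves the constant
\[
H:=\Big(\frac{N-2}{2}\Big)^2+\lambda R_0^2 .
\]

\begin{theorem}\label{thm:exp}
Let $\lambda>0$, or let $\lambda=0$ and $R_1<\infty$. If $1+N/H\le\beta<2$, then the problem
\[
-\Delta u+\lambda u=u^{\beta-1}\big(e^{u^\beta}-1\big),\quad u>0\quad\text{in }A,\qquad u\in H^1_0(A),
\]
has a nonradial solution.
\end{theorem}

This is \cite[Theorem 1.1]{BCNS}, together with the case $\lambda=0$, $\beta=1+N/H$, which is excluded there. In \cite{BCNS} it is deduced from three general theorems. We prove all three, under the same or weaker hypotheses. The simplification lies in the following points.

\emph{Existence.} In \cite{BCNS} the energy is shown to be $C^1$ on the intersection of $H^1_0$ with an Orlicz space. A nonsmooth minimax principle \cite{LM} then gives a Palais--Smale sequence, whose limit solves a variational inequality and, in a last step, the equation. We never leave the cone or the $H^1$-topology. We confine almost optimal paths to a ball, and move each point $u$ of such a path slightly towards $Tu=(-\Delta+\lambda)^{-1}f(\cdot,u)$. The moved path must still reach the mountain pass level, and the points where this happens accumulate at a fixed point of $T$. No flow, deformation lemma or variational principle is needed.

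\emph{Invariance of the cone.} The argument in \cite{BCNS} combines a lemma for regular data from \cite{BCNW2} with a truncation. We compare two rotated copies of the solution of the linear problem in a fixed quadrant. This applies directly to data in $L^2$.

\emph{Symmetry breaking.} The proof in \cite{BCNS} requires $C^2$-regularity of the energy, its second variation and the implicit function theorem. We multiply a radial solution by an explicit angular factor. This lowers the norm, while by Jensen's inequality it does not lower the nonlinear term at any point of the ray through the solution.

Several ingredients are taken from earlier work. The cone, the operator $T$, and the combination of a second spherical harmonic with Hardy's inequality appear in \cite{BCNW1}. The reduction of the embedding to two variables follows \cite{CM1,BCNW2,BCNS}. Descent in a convex set invariant under $T$ is a classical idea \cite{Ch,Ho,Su}. A small perturbation of an almost optimal path also occurs in the proof of the mountain pass theorem by Ekeland's principle \cite{AE}. The closest recent argument we know is that of Khatib, Miyagaki and Mousavinasr \cite[Section 4]{KMM}, who take a single step from $u$ towards $Tu$ to study nodal Nehari minimizers for pure powers. Their estimate rests on the convexity of the nonlinear term, which is not available in Theorem \ref{thm:abstract} below. Finally, our comparison of rotated copies is in the spirit of the rotating plane method, see \cite{PW}.

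The general statements and the plan of the paper are in the next section.

\section{Statements of the main results}

Let $\Omega\subset\R^N$ be a domain, $N\ge2$. Throughout the paper $\lambda\ge0$, and $\lambda>0$ if the domain is unbounded. We give $H^1_0(\Omega)$ the scalar product
\[
\langle u,v\rangle:=\int_\Omega(\nabla u\cdot\nabla v+\lambda uv)\,dx,
\]
whose norm $\|\cdot\|$ is equivalent to the usual one. We denote by $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ if $\Omega$ is bounded, and put $\lambda_1:=0$ otherwise. With $F(x,s):=\int_0^sf(x,t)\,dt$, the hypotheses on $f$ are:
\begin{itemize}
\item[$(f_1)$] $f$ is continuous on $\Omega\times\R$ and bounded on $\Omega\times[-M,M]$ for each $M>0$, and $sf(x,s)>0$ for $s\ne0$;
\item[$(f_2)$] for each $\alpha>0$, $e^{-\alpha s^2}f(x,s)\to0$ as $|s|\to\infty$, uniformly in $x$;
\item[$(f_3)$] there are $\sigma>2$ and $\overline M\ge0$, with $\overline M=0$ if $\Omega$ is unbounded, such that $\sigma F(x,s)\le sf(x,s)$ whenever $|s|\ge\overline M$;
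\item[$(f_4)$] if $\Omega$ is bounded, $\limsup_{s\to0}\sup_x 2F(x,s)/s^2<\lambda_1+\lambda$; if $\Omega$ is unbounded, there is $\mu>1$ such that $\sup_x|f(x,s)|=O(|s|^\mu)$ as $s\to0$.
\end{itemize}
Given a cone $K\subset H^1_0(\Omega)$, we define the energy and the mountain pass level by
\begin{equation}\label{eq:c}
J(u):=\frac12\|u\|^2-\int_\Omega F(x,u)\,dx,\qquad
c:=\inf_{\gamma\in\Upsilon}\sup_{t\in[0,1]}J(\gamma(t)),
\end{equation}
where $\Upsilon:=\{\gamma\in C([0,1];K):\gamma(0)=0\ne\gamma(1),\ J(\gamma(1))\le0\}$.

\begin{theorem}\label{thm:abstract}
Assume $(f_1)$--$(f_4)$. Let $K\ne\{0\}$ be a closed convex cone in $H^1_0(\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] There is $\alpha_0>0$ such that $\int_\Omega(e^{\alpha_0u^2}-1)\,dx\le1$ for all $u\in K$ with $\|u\|\le1$. If $\Omega$ is unbounded, bounded subsets of $K$ are moreover relatively compact in $L^q(\Omega)$ for every $q>2$.
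\item[(ii)] For every $u\in K$, the equation $-\Delta v+\lambda v=f(x,u)$ has a weak solution $v\in K$.
\end{itemize}
Then $0<c<\infty$, and \eqref{eq:main} has a weak solution $u\in K$ with $J(u)=c$.
\end{theorem}

This contains \cite[Theorem 2.1]{BCNS}, where $K\neq\{0\}$ is implicit. There the first part of (i) is written as $\|u\|_{\mathcal L}\le C\|u\|$ on $K$, with $\|\cdot\|_{\mathcal L}$ the Luxemburg norm for $e^{s^2}-1$. This is our condition with $\alpha_0=C^{-2}$. For the topology used on paths, see Remark \ref{rem:paths}.

Now let $\Omega=A$ be as in \eqref{eq:A}, and set
\[
r:=|x|,\qquad \theta:=\arcsin(|x_N|/r)\in[0,\pi/2].
\]
We call $u$ \emph{symmetric} if $u=\mathfrak u(r,\theta)$, that is, if $u$ is invariant under $O(N-1)\times O(1)$. The relevant cone is
\[
\K:=\{u\in H^1_0(A):\ u\text{ is symmetric},\ u\ge0,\ \mathfrak u_\theta\le0\text{ a.e.}\},
\]
and the matching hypothesis on $f$ is:
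\begin{itemize}
\item[$(f_5)$] for $s\ge0$, $f(x,s)=\mathfrak f(r,\theta,s)$ is nonincreasing in $\theta$ and nondecreasing in $s$.
\end{itemize}

\begin{theorem}\label{thm:annulus}
Let $\Omega=A$ and $K=\K$, and assume $(f_1)$--$(f_5)$. Then \eqref{eq:main} has a positive solution $u\in\K$ with $J(u)=c$.
\end{theorem}

This contains \cite[Theorem 2.4]{BCNS}, where the two monotonicity properties are expressed through derivatives of $f$, and bounds on those derivatives are also required.

For symmetry breaking we strengthen $(f_5)$ to:
\begin{itemize}
\item[$(f_6)$] for $s>0$, $f(x,s)=\mathfrak f(r,s)$, and $\mathfrak f(r,s)/s^{p-1}$ is nondecreasing in $s$, where $p:=2+2N/H$.
\end{itemize}

\begin{theorem}\label{thm:nonradial}
Let $\Omega=A$ and $K=\K$, and assume $(f_1)$--$(f_4)$ and $(f_6)$. Then every solution $u\in\K$ of \eqref{eq:main} with $J(u)=c$ is nonradial. In particular, \eqref{eq:main} has a positive nonradial solution.
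\end{theorem}

This contains \cite[Theorem 2.5]{BCNS}. Indeed, the monotonicity in $(f_6)$ follows from the inequality $s\,\partial_sf\ge\delta f$ assumed there, in which $\delta=p-1$ if $\lambda>0$ and $\delta>p-1$ if $\lambda=0$. The model nonlinearities of \cite{BCNS} are covered as follows.

\begin{corollary}\label{cor}
Let $a\in C(A)$ be positive, bounded, symmetric and nonincreasing in $\theta$. Let $f$ be odd in $s$ and given for $s\ge0$ by one of the formulas
\begin{align*}
f(x,s)&=a(x)\sum_{k\ge m}\frac{s^{\beta(k+1)-1}}{k!},&&0<\beta<2,\quad m\in\mathbb N,\quad\sigma:=\beta(m+1)>2,\\
f(x,s)&=a(x)\big(s^{\sigma-1}+s^{\sigma'-1}\big),&&2<\sigma\le\sigma'.
\end{align*}
Then \eqref{eq:main}, with $\Omega=A$, has a positive solution in $\K$. If $a$ is radial and $\sigma\ge2+2N/H$, it has a positive nonradial solution in $\K$.
\end{corollary}

Theorem \ref{thm:abstract} is proved in Section \ref{sec:abstract} and Theorem \ref{thm:annulus} in Section \ref{sec:application}. Section \ref{sec:radial} contains the proofs of Theorem \ref{thm:nonradial}, Corollary \ref{cor} and Theorem \ref{thm:exp}. Beyond basic facts on Sobolev spaces, we use only Rellich's theorem, the Hausdorff--Young inequality and the strong maximum principle.

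\section{Abstract result}\label{sec:abstract}

The hypotheses of Theorem \ref{thm:abstract} are in force in this section. Being closed and convex, $K$ is weakly closed. So every bounded sequence in $K$ has a subsequence converging weakly to a point of $K$. Let $G:L^2(\Omega)\to H^1_0(\Omega)$ be the bounded operator defined by
\[
\langle Gh,\varphi\rangle=\int_\Omega h\varphi\,dx\qquad\text{for all }\varphi\in H^1_0(\Omega).
\]

\subsection{Properties of the nonlinear term}

All the compactness we need is in the next lemma. Its proof uses a truncation device familiar from \cite{BL}.

\begin{lemma}\label{lem:compact}
If $u\in K$, then $f(\cdot,u)\in L^2(\Omega)$. If $u_n\in K$ and $u_n\rightharpoonup u$ in $H^1_0(\Omega)$, then $f(\cdot,u_n)\to f(\cdot,u)$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Since $(u_n)$ is bounded, (i) gives $\alpha>0$ such that $E(s):=e^{\alpha s^2}-1$ satisfies $\int_\Omega E(u_n)\le1$ and $\int_\Omega E(u)\le1$. Put $b(s):=1$ if $\Omega$ is bounded and $b(s):=|s|^{2\mu}$ otherwise. By $(f_1)$, $(f_2)$ and $(f_4)$, for every $\varepsilon>0$ there is $C_\varepsilon$ with
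\[
f(x,s)^2\le\varepsilon E(s)+C_\varepsilon b(s)\qquad\text{on }\Omega\times\R .
\]
As $b(u)\in L^1(\Omega)$, the first claim follows.

It suffices to prove the second claim along a subsequence. We have $u_n\to u$ in $L^2$ by Rellich's theorem if $\Omega$ is bounded, and in $L^{2\mu}$ by (i) otherwise. So we may assume that $u_n\to u$ a.e.\ and that $b(u_n),b(u)\le b_0$ for some $b_0\in L^1(\Omega)$. Then $d_n:=|f(\cdot,u_n)-f(\cdot,u)|^2$ tends to $0$ a.e., and
\[
d_n\le\min\{d_n,4C_\varepsilon b_0\}+2\varepsilon\big(E(u_n)+E(u)\big).
\]
Dominated convergence gives $\limsup_n\int_\Omega d_n\le4\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

For $u\in K$ define
\[
Tu:=Gf(\cdot,u),\qquad g(u):=u-Tu .
\]
The weak solutions of \eqref{eq:main} in $K$ are the fixed points of $T$. Hypothesis (ii) says that $T(K)\subset K$, and Lemma \ref{lem:compact} gives
\begin{equation}\label{eq:T}
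u_n\in K,\quad u_n\rightharpoonup u\quad\Longrightarrow\quad Tu_n\to Tu .
\end{equation}
The lemma also shows that $\|f(\cdot,u)\|_{L^2}$, and hence $\|g(u)\|$, is bounded on bounded subsets of $K$. We may therefore integrate the identity
\[
F(x,v)-F(x,u)=\int_0^1f\big(x,u+t(v-u)\big)(v-u)\,dt
\]
over $\Omega$ and apply Fubini's theorem. The choice $u=0$ shows that $J$ is finite on $K$, and in general we obtain
\begin{equation}\label{eq:segment}
J(v)-J(u)=\int_0^1\big\langle g\big(u+t(v-u)\big),v-u\big\rangle\,dt\qquad(u,v\in K).
\end{equation}
The integrand is continuous in $t$ by \eqref{eq:T}. Thus $J$ is $C^1$ along segments of $K$ and Lipschitz on bounded subsets of $K$.

\begin{remark}\label{rem:paths}
It follows that a path in $\Upsilon$ can be replaced by an inscribed polygon with the same endpoints and almost the same maximal energy. Polygons are continuous in every norm. Hence $c$ does not change if paths are required to be continuous in a stronger norm, such as the norm $\|\cdot\|+\|\cdot\|_{\mathcal L}$ used in \cite{BCNS}.
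\end{remark}

\subsection{Mountain pass geometry}

\begin{lemma}\label{lem:geometry}
We have $J(tu)\to-\infty$ as $t\to\infty$ for every $u\in K\setminus\{0\}$, and $0<c<\infty$. Moreover, there is $R>0$ such that the infimum in \eqref{eq:c} is unchanged if it is taken only over paths in the ball $\{\|u\|\le2R\}$.
\end{lemma}

\begin{proof}
After scaling $u$, we may assume that $\{|u|>\overline M\}$ has positive measure. By $(f_3)$, on this set $F(x,tu)\ge t^\sigma F(x,u)>0$ for $t\ge1$. Since $F\ge0$ everywhere and $\sigma>2$, we get $J(tu)\to-\infty$. Hence $\Upsilon\ne\emptyset$ and $c<\infty$.

Next, there are $\kappa\in(0,1)$ and $C>0$ such that
\[
F(x,s)\le\frac\kappa2(\lambda_1+\lambda)s^2+C\big(e^{\alpha_0s^2}-1-\alpha_0s^2\big).
\]
Indeed, the first term suffices near $s=0$ by $(f_4)$, and the second suffices elsewhere by $(f_1)$ and $(f_2)$. Let $u\in K$, $\|u\|=1$ and $0<t\le1$. The exponential series gives $e^{\alpha_0t^2u^2}-1-\alpha_0t^2u^2\le t^4(e^{\alpha_0u^2}-1)$, so by (i)
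\[
J(tu)\ge\frac{1-\kappa}{2}t^2-Ct^4 .
\]
Fix $\rho\in(0,1]$ such that the right-hand side is positive for $0<t\le\rho$. Every path in $\Upsilon$ ends outside the ball of radius $\rho$ and so crosses its boundary. Hence $c>0$.

Finally, $(f_1)$ and $(f_3)$ give $C_0\ge0$ with $\sigma\int_\Omega F(x,u)\le\int_\Omega f(x,u)u+C_0$ on $K$. Equivalently,
\[
\langle g(u),u\rangle\le\sigma J(u)+C_0-\Big(\frac\sigma2-1\Big)\|u\|^2 .
\]
So we can choose $R>0$ such that, for $u\in K$,
\begin{equation}\label{eq:R}
\|u\|\ge R,\quad J(u)\le c+1\quad\Longrightarrow\quad\langle g(u),u\rangle\le-2(c+1).
\end{equation}
Let $\gamma\in\Upsilon$ satisfy $\max J\circ\gamma<c+1$. Suppose that $\gamma$ meets the sphere of radius $R$, and let $u$ be the first point where it does. Put $j(t):=J(tu)$. By \eqref{eq:R},
\[
j'(t)=t^{-1}\langle g(tu),tu\rangle\le-(c+1)
\]
at every $t\in[1,2]$ where $j(t)\le c+1$. Since $j(1)<c+1$, it follows that $j$ decreases on $[1,2]$ and that $j(2)\le j(1)-(c+1)<0$. Replace the part of $\gamma$ after $u$ by the segment from $u$ to $2u$. The new path belongs to $\Upsilon$, lies in $\{\|u\|\le2R\}$, and has no larger maximal energy.
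\end{proof}

\subsection{Proof of Theorem \ref{thm:abstract}}

For each integer $n>c+1$, Lemma \ref{lem:geometry} provides $\gamma_n\in\Upsilon$ with $\|\gamma_n(t)\|\le2R$ and $J(\gamma_n(t))<c+n^{-2}$ for all $t$. With $J^+:=\max\{J,0\}$, set
\[
S_nu:=u-\frac{J^+(u)}{n}\,g(u).
\]
If $u$ lies on $\gamma_n$, then $0\le J^+(u)/n\le1$. So $S_nu$ is a convex combination of $u$ and $Tu$, and belongs to $K$. The map $S_n$ is continuous and fixes both endpoints of $\gamma_n$. Therefore $S_n\circ\gamma_n\in\Upsilon$, and there is a point $u_n$ on $\gamma_n$ with
\[
J(S_nu_n)\ge c .
\]

The sequence $(u_n)$ is bounded, so $\|S_nu_n-u_n\|=O(1/n)$. Since $J$ is Lipschitz on bounded subsets of $K$, we have $c-O(1/n)\le J(u_n)<c+n^{-2}$. Thus $J(u_n)\to c>0$. By \eqref{eq:segment} and the mean value theorem, there is $w_n$ on the segment from $u_n$ to $S_nu_n$ such that
\[
\frac{J^+(u_n)}{n}\,\langle g(w_n),g(u_n)\rangle=J(u_n)-J(S_nu_n)<\frac1{n^2}.
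\]
Consequently $\limsup_n\langle g(w_n),g(u_n)\rangle\le0$.

Pass to a subsequence with $u_n\rightharpoonup u\in K$. As $\|w_n-u_n\|\to0$, also $w_n\rightharpoonup u$. By \eqref{eq:T}, both $g(u_n)$ and $g(w_n)$ equal $u_n-Tu+o(1)$ in norm, whence $\limsup_n\|u_n-Tu\|^2\le0$. So $u_n\to Tu$ strongly. We conclude that $u=Tu$ and $J(u)=\lim_nJ(u_n)=c$. \qed

\section{Application}\label{sec:application}

From now on $\Omega=A$ and $\nu:=(N-2)/2$. For symmetric functions,
\begin{equation}\label{eq:polar}
\int_Au\,dx=c_N\int_{R_0}^{R_1}\!\!\int_0^{\pi/2}\mathfrak u\,r^{N-1}(\cos\theta)^{N-2}\,d\theta\,dr,\qquad
|\nabla u|^2=\mathfrak u_r^2+\frac{\mathfrak u_\theta^2}{r^2},
\end{equation}
with a constant $c_N>0$. The conditions defining $\K$ pass to $H^1$-limits, so $\K$ is a closed convex cone. It contains all nonnegative radial functions of $H^1_0(A)$. Sobolev functions are absolutely continuous on almost all lines, so if $u\in\K$ then $\mathfrak u(r,\cdot)$ is nonincreasing for a.e.\ $r$.

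\subsection{Embeddings for $\K$}

A single estimate yields both parts of (i).

\begin{proposition}\label{prop:embedding}
There is $C=C(A,\lambda)$ such that, for all $u\in\K$, $q\ge2$ and $R\ge R_0$,
\begin{equation}\label{eq:tail}
\|u\|_{L^q(A\cap\{|x|>R\})}\le C\sqrt q\;R^{-\nu(1-2/q)}\,\|u\| .
\end{equation}
Consequently $\K$ satisfies hypothesis {\rm(i)} of Theorem \ref{thm:abstract}.
\end{proposition}

\begin{proof}
Extend $u$ by zero outside $A$. Fix $\chi\in C_c^\infty(-\pi/3,\pi/3)$ with $\chi=1$ on $[0,\pi/4]$. Define a function on $\R^2$ by
\[
W(r\cos\theta,r\sin\theta):=r^\nu\chi(\theta)\,\mathfrak u(r,|\theta|)\qquad\text{for }|\theta|<\pi/3,
\]
and $W:=0$ elsewhere. On the support of $W$ we have $r\ge R_0$ and $\cos\theta\ge1/2$, so there
\[
|\nabla W|^2+W^2\le Cr^{N-2}(\cos\theta)^{N-2}\big(\mathfrak u_r^2+r^{-2}\mathfrak u_\theta^2+\mathfrak u^2\big).
\]
Integrating against $r\,dr\,d\theta$ and using \eqref{eq:polar}, we get $\|W\|_{H^1(\R^2)}\le C\|u\|$. This computation is made first for symmetric $u\in C_c^\infty(A)$, for which $W$ is smooth. It extends by density to all symmetric $u\in H^1_0(A)$.

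We now use the classical Fourier proof of the planar Sobolev inequality, cf.\ \cite[Theorem 8.5]{LL}. For $q>2$, the Hausdorff--Young and H\"older inequalities give
\[
\|W\|_{L^q}\le\|\widehat W\|_{L^{q'}}\le\Big(\int_{\R^2}(1+|\xi|^2)^{-\frac{q}{q-2}}\,d\xi\Big)^{\frac12-\frac1q}\|W\|_{H^1}\le\sqrt{2q}\,\|W\|_{H^1},
\]
because the integral equals $\pi(q-2)/2$. The resulting bound is trivial for $q=2$.

Since $\mathfrak u(r,\cdot)$ is nonincreasing, $\int_0^{\pi/2}\mathfrak u^q\,d\theta\le2\int_0^{\pi/4}\mathfrak u^q\,d\theta$. Hence
\[
\int_{|x|>R}u^q\,dx\le2c_N\int_R^\infty\!\!\int_0^{\pi/4}r^{-\nu(q-2)}\,W^q\,r\,d\theta\,dr\le2c_NR^{-\nu(q-2)}\|W\|_{L^q}^q ,
\]
and \eqref{eq:tail} follows.

Taking $R=R_0$ gives $\|u\|_{L^q(A)}\le C_1\sqrt q\,\|u\|$ with $C_1$ independent of $q$. As in \cite{Tr}, we expand the exponential and use $k^k\le e^kk!$. For $\|u\|\le1$ and $\alpha_0:=1/(4eC_1^2)$,
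\[
\int_A(e^{\alpha_0u^2}-1)\,dx\le\sum_{k\ge1}\frac{(2\alpha_0C_1^2k)^k}{k!}\le\sum_{k\ge1}2^{-k}=1 .
\]
Finally, let $q>2$ and $u_n\rightharpoonup u$ in $\K$. By Rellich's theorem $u_n\to u$ in $L^2(A\cap\{|x|<R\})$ for each $R$. The uniform $L^{2q}$-bound upgrades this to convergence in $L^q(A\cap\{|x|<R\})$. By \eqref{eq:tail}, the $L^q$-norms on $\{|x|>R\}$ are uniformly small for large $R$. So $u_n\to u$ in $L^q(A)$.
\end{proof}

\subsection{Pointwise invariance property}

\begin{lemma}\label{lem:invariance}
Let $h=\mathfrak h(r,\theta)\in L^2(A)$ be nonnegative, with $\mathfrak h(r,\cdot)$ nonincreasing for a.e.\ $r$. Then $v:=Gh$ belongs to $\K$.
\end{lemma}

\begin{proof}
The operator $G$ commutes with orthogonal transformations, so $v=\mathfrak v(r,\theta)$ is symmetric. Testing with the negative part $v^-$ shows that $v\ge0$. For $0<t<\pi/2$, consider the rotations
\[
Q_{\pm t}\,x:=(x_1\cos t\mp x_N\sin t,\ x_2,\dots,x_{N-1},\ x_N\cos t\pm x_1\sin t)
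\]
and the functions
\[
z_t:=v\circ Q_{-t}-v\circ Q_t,\qquad h_t:=h\circ Q_{-t}-h\circ Q_t,
\]
so that $z_t=Gh_t$. In the quadrant $D:=A\cap\{x_1>0,\ x_N>0\}$ we have $|(Q_{-t}x)_N|\le|(Q_tx)_N|$. Therefore $h_t\ge0$ a.e.\ in $D$.

Each of the reflections $x_1\mapsto-x_1$ and $x_N\mapsto-x_N$ leaves $v$ invariant and conjugates $Q_t$ to $Q_{-t}$. Hence $z_t$ is odd in $x_1$ and in $x_N$, and so it has zero trace on all of $\partial D$. Thus $\varphi:=z_t^-\mathbf 1_D$ belongs to $H^1_0(A)$, and
\[
-\|\varphi\|^2=\langle z_t,\varphi\rangle=\int_Dh_t\varphi\,dx\ge0 .
\]
It follows that $z_t\ge0$ in $D$. As $t\to0$, in the sense of distributions in $D$,
\[
0\le\frac{z_t}{2t}\longrightarrow x_N\partial_1v-x_1\partial_Nv=-\frac{x_1}{r\cos\theta}\,\mathfrak v_\theta .
\]
Since $(r,\theta)$ takes every value in $(R_0,R_1)\times(0,\pi/2)$ on $D$, we obtain $\mathfrak v_\theta\le0$ a.e.
\end{proof}

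\subsection{End of the proof of Theorem \ref{thm:annulus}}

Hypothesis (i) holds by Proposition \ref{prop:embedding}. Let $u\in\K$ and $h:=f(\cdot,u)$. Then $h\in L^2(A)$ by Lemma \ref{lem:compact}, whose proof does not use (ii). By $(f_1)$ and $(f_5)$, $h$ is nonnegative, symmetric and nonincreasing in $\theta$. So (ii) holds by Lemma \ref{lem:invariance}.

Theorem \ref{thm:abstract} now gives a solution $u\in\K$ with $J(u)=c>0$. It is a nonnegative, nonzero weak supersolution of $-\Delta+\lambda$ in the connected set $A$. By the strong maximum principle for such functions \cite[Theorem 8.18]{GT}, $u>0$. \qed

\section{Symmetry breaking in the radial case}\label{sec:radial}

The following lemma holds for every nonzero radial element of $\K$, whether or not it solves the equation.

\begin{lemma}\label{lem:jensen}
Under the hypotheses of Theorem \ref{thm:nonradial}, let $u\in\K\setminus\{0\}$ be radial. Then there is $v\in\K\setminus\{0\}$ such that $J(tv)<J(tu)$ for all $t>0$.
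\end{lemma}

\begin{proof}
Let $d\omega$ be the normalized surface measure on $\Sph:=\Sph^{N-1}$, and let
\[
\eta(\omega):=1-N\omega_N^2=1-N\sin^2\theta .
\]
This function is decreasing in $\theta$. It is the restriction to $\Sph$ of the harmonic quadratic polynomial $|x|^2-Nx_N^2$, so
\[
\int_\Sph\eta\,d\omega=0,\qquad\int_\Sph|\nabla_\Sph\eta|^2\,d\omega=2N\int_\Sph\eta^2\,d\omega .
\]
With $p=2+2N/H$ and $0<\varepsilon<1/N$, put
\[
\psi:=(1+\varepsilon\eta)^{1/p},\qquad v(x):=u(x)\,\psi(x/|x|).
\]
The factor $\psi$ is smooth, positive and decreasing in $\theta$, so $v\in\K\setminus\{0\}$.

\emph{The nonlinear term does not decrease.} The function $\tau\mapsto F(x,\tau^{1/p})$ is convex on $[0,\infty)$. Indeed, its derivative is $f(x,s)/(ps^{p-1})$ at $s=\tau^{1/p}$, which is nondecreasing by $(f_6)$. On each sphere $\{|x|=r\}$, the function $(tv)^p=(tu)^p(1+\varepsilon\eta)$ has mean value $(tu)^p$, and $F$ does not depend on the point of the sphere. Jensen's inequality on each sphere gives
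\begin{equation}\label{eq:jensen}
\int_AF(x,tv)\,dx\ge\int_AF(x,tu)\,dx\qquad\text{for all }t>0 .
\end{equation}

\emph{The norm decreases.} Since $u$ is radial,
\[
\|v\|^2=\|u\|^2\int_\Sph\psi^2\,d\omega+\int_A\frac{u^2}{|x|^2}\,dx\int_\Sph|\nabla_\Sph\psi|^2\,d\omega .
\]
Let $B:=p^{-2}\int_\Sph\eta^2\,d\omega>0$. Taylor's formula gives
\[
\int_\Sph\psi^2\,d\omega=1-(p-2)B\varepsilon^2+O(\varepsilon^3),\qquad
\int_\Sph|\nabla_\Sph\psi|^2\,d\omega=2NB\varepsilon^2+O(\varepsilon^3).
\]
As $2N=(p-2)H$, we obtain
\[
\|v\|^2=\|u\|^2-(p-2)B\varepsilon^2\Big(\|u\|^2-H\int_A\frac{u^2}{|x|^2}\,dx\Big)+O(\varepsilon^3).
\]
The expression in brackets is positive, by the usual proof of Hardy's inequality. Indeed, $\operatorname{div}(x/|x|^2)=2\nu/|x|^2$, so an integration by parts shows that it equals
\[
\int_A\Big|\nabla u+\nu\frac{x}{|x|^2}u\Big|^2dx+\lambda\int_A\Big(1-\frac{R_0^2}{|x|^2}\Big)u^2\,dx .
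\]
Both terms are nonnegative. The first vanishes only if $|x|^\nu u$ is constant, and the boundary condition on $\{|x|=R_0\}$ would then force $u=0$.

Hence $\|v\|<\|u\|$ for small $\varepsilon$. Together with \eqref{eq:jensen}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonradial}]
Since $(f_6)$ implies $(f_5)$, Theorem \ref{thm:annulus} provides a positive solution in $\K$ at the level $c>0$. Suppose that some solution $u\in\K$ with $J(u)=c$ is radial. The equation gives $\|u\|^2=\int_Af(x,u)u\,dx$, and therefore
\[
\frac{d}{dt}J(tu)=\int_A\big(tf(x,u)-f(x,tu)\big)u\,dx .
\]
By $(f_6)$, $f(x,s)/s$ is nondecreasing for $s>0$. So this derivative is nonnegative for $t\le1$ and nonpositive for $t\ge1$. Thus $J(tu)\le c$ for all $t\ge0$.

With $v$ as in Lemma \ref{lem:jensen}, we get $J(tv)<c$ for all $t>0$, and also for $t=0$. By Lemma \ref{lem:geometry}, the segment from $0$ to $Lv$ belongs to $\Upsilon$ for large $L$. The maximum of $J$ on this segment is less than $c$, which contradicts \eqref{eq:c}.
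\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{thm:exp}]
Conditions $(f_1)$ and $(f_2)$ are clear, using $\beta<2$ for the first formula. In both cases, for $s>0$ the quotient $f(x,s)/s^{\sigma-1}$ is $a(x)$ times a sum of nonnegative powers of $s$ with positive coefficients. So it is nondecreasing in $s$. This gives $\sigma F\le sf$, and $|f|\le C|s|^{\sigma-1}$ for $|s|\le1$, whence $(f_3)$ and $(f_4)$. It also gives $(f_5)$, and it gives $(f_6)$ when $a$ is radial and $\sigma\ge p$. The corollary now follows from Theorems \ref{thm:annulus} and \ref{thm:nonradial}.

Theorem \ref{thm:exp} is the case $a\equiv1$, $m=1$ of the first formula. There $\sigma=2\beta$, and $\sigma\ge2+2N/H$ means $\beta\ge1+N/H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J.-P. Aubin and I. Ekeland, \emph{Applied Nonlinear Analysis}, Wiley, New York, 1984.

\bibitem{BNW} D. Bonheure, B. Noris and T. Weth, Increasing radial solutions for Neumann problems without growth restrictions, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 29 (2012), 573--588.

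\bibitem{BCNS} A. Boscaggin, F. Colasuonno, B. Noris and F. Sani, An Orlicz space approach to exponential elliptic problems in higher dimensions, arXiv:2503.16105 (2025). Theorem numbers refer to the arXiv version.

\bibitem{BCNW1} A. Boscaggin, F. Colasuonno, B. Noris and T. Weth, A supercritical elliptic equation in the annulus, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023), 157--183; arXiv:2102.07141.

\bibitem{BCNW2} A. Boscaggin, F. Colasuonno, B. Noris and T. Weth, Multiplicity and symmetry breaking for supercritical elliptic problems in exterior domains, \emph{Nonlinearity} 37 (2024); arXiv:2309.03029.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983), 486--490.

\bibitem{Ch} K.-C. Chang, On the mountain pass lemma, in \emph{Equadiff 6 (Brno, 1985)}, J. E. Purkyn\v e University, Brno, 1986, 203--208.

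\bibitem{CM1} C. Cowan and A. Moameni, Supercritical elliptic problems on nonradial domains via a nonsmooth variational approach, \emph{J. Differential Equations} 341 (2022), 292--323; arXiv:2104.11286.

\bibitem{CM2} C. Cowan and A. Moameni, On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions, \emph{Math. Ann.} 389 (2024), 1731--1794; arXiv:2206.12752.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Ho} H. Hofer, Variational and topological methods in partially ordered Hilbert spaces, \emph{Math. Ann.} 261 (1982), 493--514.

\bibitem{KMM} A. Khatib, O. H. Miyagaki and S. Mousavinasr, Supercritical nodal solutions on annuli: symmetry breaking and multiplicity, arXiv:2611.34820 (2026).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

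\bibitem{LM} R. Livrea and S. A. Marano, Existence and classification of critical points for nondifferentiable functions, \emph{Adv. Differential Equations} 9 (2004), 961--978.

\bibitem{PW} F. Pacella and T. Weth, Symmetry of solutions to semilinear elliptic equations via Morse index, \emph{Proc. Amer. Math. Soc.} 135 (2007), 1753--1762.

\bibitem{ST} E. Serra and P. Tilli, Monotonicity constraints and supercritical Neumann problems, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 28 (2011), 63--74.

\bibitem{Su} J. Sun, The Schauder condition in the critical point theory, \emph{Kexue Tongbao (English Ed.)} 31 (1986), 1157--1162.

\bibitem{Sz} A. Szulkin, Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986), 77--109.

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

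\end{thebibliography}

\end{document}
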